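\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On counting automorphisms of subshifts with non-superlinear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Donoso, Durand, Maass
and Petite. Their theorem says that $\Aut(X,\sigma)/\langle\sigma\rangle$ is
finite if $\liminf p_X(n)/n$ is finite and some forward transitive point is
asymptotic to another point, and that in the minimal case the order of this
group divides the number of asymptotic components. Finiteness is obtained from
a single injection of the cosets of $\langle\sigma\rangle$ into the left
special sequences. A variant of the count removes the hypothesis on asymptotic
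points: the quotient has at most $\liminf p_X(n)/n$ elements for every infinite
transitive subshift.
\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a subshift $(X,\sigma)$ are the homeomorphisms of $X$
commuting with the shift $\sigma$. They form a group $\Aut(X,\sigma)$, in which
the powers of the shift make up a central subgroup $\langle\sigma\rangle$. This
group is very large for full shifts and mixing shifts of finite type
\cite{Hed,BLR}. It tends to be small when the number $p_X(n)$ of words of
length $n$ in $X$ grows slowly. For instance, V.~Salo and I.~T\"orm\"a
\cite{ST} showed that it is virtually $\Z$ for primitive constant-length and
Pisot substitutions, and they asked about linearly recurrent subshifts.

S.~Donoso, F.~Durand, A.~Maass and S.~Petite \cite[Theorem 3.1]{DDMP} answered
this question. They proved that $\Aut(X,\sigma)/\langle\sigma\rangle$ is finite
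when $\liminf p_X(n)/n<\infty$ and some point with $\omega$-limit set $X$ is
asymptotic to another point. For minimal subshifts they also showed that the
order of the quotient divides the number of asymptotic components. Their proof
selects a sequence of lengths having few left special words, applies the
pigeonhole principle along that sequence to bound the number of components, and
then represents the quotient by permutations of the components. V.~Cyr and
B.~Kra \cite[Theorem 1.4]{CK} independently proved finiteness in the minimal
case, by means of a version of a lemma of Boshernitzan. E.~Coven, A.~Quas and
R.~Yassawi \cite[Section 2]{CQY} have a brief argument for minimal subshifts,
but it assumes $p_X(n)=O(n)$ and rests on J.~Cassaigne's theorem \cite{Cas}
that $p_X(n+1)-p_X(n)$ is then bounded.

In Section~\ref{sec:main} we prove the full theorem of \cite{DDMP}
(Theorem~\ref{theo:main}) by counting the cosets of $\langle\sigma\rangle$
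directly. Two distinct asymptotic points differ for a last time, and this
singles out one representative in each coset. Any $k$ of these representatives
produce $k$ left special sequences, and these force $p_X(n+1)-p_X(n)\ge k$ for
\emph{all} large $n$. So no lengths have to be selected, there is no pigeonhole
argument, and no outside theorem is used. The proof of finiteness involves
neither asymptotic components nor a permutation representation. The components
appear only in the divisibility statement, which is about them.

The simplification lies in these omissions, and we do not claim that the
ingredients are new. Lemma~\ref{lem:count} is a form of the classical count of
special words of Morse and Hedlund \cite{MH}. Separating left special sequences
by their prefixes is the argument of F.~Dolce and D.~Perrin
\cite[Proposition 4.2]{DP}, who assume bounded first differences.
Lemma~\ref{lem:rigid} is essentially \cite[Lemma 2.3]{DDMP}, and the orbit count
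giving divisibility is also from \cite{DDMP}. The closest precedent for our
injection is in \cite[Section 2]{CQY}. There the automorphisms of a
\emph{one-sided} minimal shift are counted by the images of a branch point,
while two-sided shifts are treated through asymptotic classes. Everything we
use is proved below.

Counting cosets directly has a further benefit, since representatives can be
singled out without any asymptotic pair. In Section~\ref{sec:transitive} we use
the last occurrence of a word instead, and prove that the quotient has at most
$\liminf p_X(n)/n$ elements for every infinite transitive subshift
(Theorem~\ref{theo:transitive}). We have not found this result in the
literature. For general transitive subshifts, finiteness was known when
$\limsup p_X(n)/n<\infty$ \cite[Theorem 1.3]{CK}, and local finiteness follows
under our hypothesis from a theorem of R.~Pavlov and S.~Schmieding
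\cite[Theorem 1.1]{PS}. The proof of Theorem~\ref{theo:main} does not depend on
that section.

\section{Preliminaries and notation}

\subsection{Subshifts}
Let $\cA$ be a finite alphabet and let $\sigma$ be the shift on $\cA^\Z$, given
by $(\sigma x)_i=x_{i+1}$. A \emph{subshift} is a nonempty closed set
$X\subseteq\cA^\Z$ with $\sigma(X)=X$. We write $x_{[i,j)}=x_i\cdots x_{j-1}$,
and we call $x^+=x_0x_1\cdots$ the \emph{right half} of $x$. A word $u$
\emph{occurs in $x$ at position $i$} if $x_{[i,i+|u|)}=u$. Let $\cL(X)$ be the
set of words occurring in points of $X$, let $\cL_n(X)$ consist of those of
length $n$, and set
\[
p_X(n)=\sharp\cL_n(X),\qquad K(X)=\liminf_{n\to+\infty}\frac{p_X(n)}{n}.
\]
The complexity is \emph{non-superlinear} if $K(X)<\infty$.

A point of $X$ is \emph{transitive} if its two-sided orbit is dense, that is,
if every word of $\cL(X)$ occurs in it. The subshift is \emph{transitive} if
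some point is transitive, and \emph{minimal} if all points are. The set of
accumulation points of $(\sigma^nx)_{n\ge0}$ is a subshift, denoted by
$\omega(x)$. It equals $X$ if and only if every word of $\cL(X)$ occurs in $x$
at arbitrarily large positions. In a minimal subshift, $\omega(x)=X$ for all $x$.

\subsection{Automorphisms and asymptotic points}
We write $G(X)=\Aut(X,\sigma)/\langle\sigma\rangle$. Points $x,y$ are
\emph{asymptotic} if the distance between $\sigma^nx$ and $\sigma^ny$ tends to
$0$ as $n\to+\infty$, that is, if $x_i=y_i$ for all large $i$. Automorphisms
are injective and uniformly continuous, so they send distinct asymptotic points
to distinct asymptotic points.

Declare $x$ and $y$ equivalent if $x$ is asymptotic to $\sigma^my$ for some
$m\in\Z$. Each class is a union of orbits, and a class with more than one orbit
is an \emph{asymptotic component}. Automorphisms permute the components and
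$\sigma$ preserves each of them, so $G(X)$ acts on the set of components.

\section{Automorphisms of subshifts with non-superlinear complexity}
\label{sec:main}

The following is \cite[Theorem 3.1]{DDMP}, with the bounds made explicit. For
minimal subshifts the bound in (1) is that of \cite[Theorem 1.4]{CK}.

\begin{theo}\label{theo:main}
Let $(X,\sigma)$ be a subshift with $K(X)<\infty$. Suppose that some $x\in X$
with $\omega(x)=X$ is asymptotic to a point $y\neq x$ of $X$.
\begin{enumerate}
\item The group $G(X)$ is finite, and $\sharp G(X)\le K(X)$.
\item If $X$ is minimal, the number $N$ of asymptotic components satisfies
$1\le N\le K(X)$, and $G(X)$ acts freely on them. Hence $G(X)$ is isomorphic to
a group of permutations of $N$ objects in which only the identity has a fixed
point, and $\sharp G(X)$ divides $N$.
\end{enumerate}
\end{theo}

\subsection{Proof of Theorem \ref{theo:main}}
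A one-sided sequence is \emph{left special} if it is the right half of two
points of $X$ that differ at coordinate $-1$. Thus, if two asymptotic points
$v,w\in X$ differ for the last time at coordinate $d$, then
$(\sigma^{d+1}v)^+$ is left special.

\begin{lem}\label{lem:count}
There are at most $K(X)$ left special sequences.
\end{lem}

\begin{proof}
Take $k$ of them. For all large $n$ their prefixes of length $n$ are distinct.
Every word of $\cL_n(X)$ extends by a letter on the left, and these $k$
prefixes do so in at least two ways. Hence $p_X(n+1)\ge p_X(n)+k$ for all large
$n$, and $K(X)\ge k$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $\omega(v)=X$ and $\phi,\psi\in\Aut(X,\sigma)$. If $\phi(v)$ and $\psi(v)$
are asymptotic, then $\phi=\psi$.
\end{lem}

\begin{proof}
Any $w\in X$ is a limit of points $\sigma^{n_i}v$ with $n_i\to+\infty$, so
$\phi(w)=\lim\sigma^{n_i}\phi(v)=\lim\sigma^{n_i}\psi(v)=\psi(w)$.
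\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
(1) In each coset of $\langle\sigma\rangle$, take the automorphism $\phi$ for
which $\phi(x)$ and $\phi(y)$ differ for the last time at coordinate $-1$. Then
$\phi(x)^+$ is left special, and it determines $\phi$ by Lemma~\ref{lem:rigid}.
So there are at most $K(X)$ cosets by Lemma~\ref{lem:count}.

(2) Each component contains two distinct asymptotic points, hence a point whose
right half is left special. This right half determines the component, so
$N\le K(X)$. The class of $x$ is a component, since $y=\sigma^mx$ would give
$\sigma^m={\rm id}$ by Lemma~\ref{lem:rigid}, and thus $y=x$. Finally, if
$\phi$ preserves the component of a point $v$, then $\phi(v)$ is asymptotic to
some $\sigma^mv$. By minimality $\omega(v)=X$, so $\phi=\sigma^m$ by
Lemma~\ref{lem:rigid}. The action of $G(X)$ is therefore free, and it splits
the $N$ components into orbits of size $\sharp G(X)$.
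\end{proof}

\section{The case of an arbitrary transitive subshift}
\label{sec:transitive}

We now show that transitivity alone suffices for the first statement of
Theorem~\ref{theo:main}. A finite transitive subshift is a periodic orbit, for
which $G(X)$ is trivial, so we leave that case aside.

\begin{theo}\label{theo:transitive}
Let $(X,\sigma)$ be an infinite transitive subshift with $K(X)<\infty$. Then
$\sharp G(X)\le K(X)$. In particular, $\Aut(X,\sigma)$ is virtually $\Z$.
\end{theo}

\subsection{Proof of Theorem \ref{theo:transitive}}
Say that a point $x$ is \emph{marked by} a word $u$ if $u$ occurs in $x$ at
position $0$ and at no positive position. In that case,
\begin{equation}\label{eq:window}
\text{the word } x_{[-j,n-j)} \text{ determines } j
\qquad (0\le j\le n-|u|),
\end{equation}
because exactly $j$ letters precede the last occurrence of $u$ in this word.
This way of producing distinct words is used in the proof of
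\cite[Lemma 3.4]{CK}, and Lemma~\ref{lem:minimal} below adapts that proof. We
will also use that, in a transitive subshift, any finitely many words of
$\cL(X)$ are contained in a single word of $\cL(X)$.

\begin{lem}\label{lem:nonrec}
If some transitive point $x\in X$ has $\omega(x)\ne X$, then
$\sharp G(X)\le K(X)$.
\end{lem}

\begin{proof}
Take $\phi_1,\dots,\phi_k$ in distinct cosets of $\langle\sigma\rangle$. Each
point $\phi_i(x)$ is transitive, and $\omega(\phi_i(x))=\phi_i(\omega(x))\ne X$.
So some $u_i\in\cL(X)$ does not occur in $\phi_i(x)$ at arbitrarily large
positions. Let $u\in\cL(X)$ contain $u_1,\dots,u_k$. Then $u$ has a last
occurrence in each $\phi_i(x)$. Changing $\phi_i$ within its coset, we may
assume that $\phi_i(x)$ is marked by $u$.

Distinct automorphisms differ at a transitive point, so there is $C\ge|u|$ such
that the $k$ words $\phi_i(x)_{[-C,C)}$ are distinct. For $n\ge 2C$ consider
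the words
\[
\phi_i(x)_{[-j,n-j)},\qquad 1\le i\le k,\quad C\le j\le n-C .
\]
In such a word the last occurrence of $u$ gives $j$, as in \eqref{eq:window},
and the block of length $2C$ around that position then gives $i$. Hence
$p_X(n)\ge k(n-2C+1)$, and $K(X)\ge k$.
\end{proof}

\begin{lem}\label{lem:minimal}
Let $X$ be transitive with $K(X)<\infty$. If $\omega(x)=X$ for every transitive
point $x$, then $X$ is minimal.
\end{lem}

\begin{proof}
Fix a transitive point $t$, and suppose that $x^{(0)}\in X$ is not transitive.
We construct non-transitive points $x^{(1)},x^{(2)},\dots$ and words
$u_1,u_2,\dots$ such that $x^{(i)}$ is marked by $u_i$, while $u_i$ occurs in
none of $x^{(0)},\dots,x^{(i-1)}$.

Each of $x^{(0)},\dots,x^{(i-1)}$ misses a word of $\cL(X)$. Let
$u_i\in\cL(X)$ contain all these missing words. Since $\omega(t)=X$, every word
of $x^{(0)}$ occurs in $t$ to the right of an occurrence of $u_i$. So $t$ has
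occurrences of $u_i$ followed by arbitrarily long stretches with no further
occurrence. Shifting them to the origin and taking an accumulation point, we
get $x^{(i)}\in X$ marked by $u_i$. As $\omega(x^{(i)})\ne X$, this point is
not transitive, and the construction continues.

By \eqref{eq:window}, for $n\ge|u_i|$ the point $x^{(i)}$ has at least
$n-|u_i|+1$ words of length $n$ containing $u_i$. None of them occurs in an
earlier point. Thus, for every $k$ and all large $n$, we have
$p_X(n)\ge\sum_{i=1}^k(n-|u_i|+1)$. This contradicts $K(X)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:transitive}]
By the two lemmas we may assume that $X$ is minimal. Since $X$ is infinite,
$p_X$ is unbounded, so $p_X(n+1)>p_X(n)$ for infinitely many $n$. For each such
$n$, two points of $X$ differ at $-1$ and agree on $[0,n)$. An accumulation
point of these pairs is a pair of distinct asymptotic points, and
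Theorem~\ref{theo:main} applies.
\end{proof}

\section{Final comments}

\subsection{Sharpness of the bound}
Let $X$ be the product of a Sturmian subshift with the orbit of the periodic
sequence repeating $k$ distinct letters. It is minimal, because all positive
powers of a Sturmian shift are minimal, and $p_X(n)=k(n+1)$. The automorphisms
${\rm id}\times\sigma^j$ with $0\le j<k$ lie in distinct cosets of
$\langle\sigma\rangle$. Hence $\sharp G(X)=K(X)=k$.

\subsection{Scope of Theorem \ref{theo:transitive}}
A minimal subshift $Y\subseteq\{0,1\}^\Z$ with $K(Y)<\infty$ and
$\limsup p_Y(n)/n=\infty$ is constructed in \cite[Section 4.1]{DDMP}. Take
$y\in Y$ and let $X$ be the orbit closure of $\cdots222\,y_0y_1\cdots$. Then
$p_X(n)=p_Y(n)+n$, and no point of $X$ has $\omega$-limit set $X$. So $X$
satisfies the hypotheses of Theorem~\ref{theo:transitive}, but not those of
\cite[Theorem 3.1]{DDMP} or \cite[Theorems 1.3 and 1.4]{CK}. The complexity
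hypothesis, on the other hand, cannot be relaxed to a superlinear upper bound:
for every unbounded increasing $f$ there is a minimal subshift with
$p_X(n)=o(nf(n))$ and $G(X)$ infinite \cite{PS}.

\end{document}
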